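\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\def\e{\varepsilon}
\def\F{{\cal F}}
\def\V{{\cal V}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\perm}{perm}

\begin{document}

\begin{center}
{\Large \bf Breaking of a metastable string by any number\\[4pt] of Goldstone bosons}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the probability that a metastable string is destroyed in a collision of $p$ left-moving and $q$ right-moving Goldstone bosons. Monin and Voloshin treated this problem with the quadratic part of the Nambu-Goto action and found that only an even number of bosons can break the string. We keep the full action and construct the bounce on a string carrying a travelling wave of arbitrary amplitude. The wave reflected from this bounce gives the leading semiclassical term of the probability for all $p$ and $q$, at any ratio of the wavelengths to the radius $R$ of the bounce. This term carries the factor $(\e_1R^2)^{-|p-q|}$, where $\e_1$ is the tension. We show that it is nonzero for all $p,q\ge1$ in four or more dimensions, and that every total number $n\ge2$, even or odd, contributes already in three dimensions. We give the three-particle probability explicitly, and sum the processes with $q=1$ over all $p$ for a boson colliding with a wave of finite amplitude.
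\end{abstract}

\section{Introduction}

Metastable strings occur in gauge theories with several stages of symmetry breaking\,\cite{Vilenkin,Preskill,Shifman} and, as flux tubes, in confining theories with heavy quarks. At distances large compared with its thickness, such a string in $d$ space-time dimensions is governed by the action
\begin{equation}
S_E=\e_1{\cal A}_1+\e_2{\cal A}_2+m{\cal P}\,.
\label{action}
\end{equation}
Here ${\cal A}_1$ and ${\cal A}_2$ are the areas swept by the metastable and the stable phase, $\e_1>\e_2\ge0$ are their tensions, and ${\cal P}$ is the length of the world line of the interface, whose mass is $m$. We use the notation
\begin{equation}
R=\frac{m}{\e_1-\e_2}\,,\qquad b=\frac{\e_1+\e_2}{\e_1-\e_2}\ge1\,,
\end{equation}
so that complete breaking corresponds to $b=1$. The tunneling is described by a bounce\,\cite{vko,Coleman}, which is a disk of phase 2 with radius $R$. The rate per unit length, $\gamma_0\propto\exp(-\pi mR)$, is known together with its prefactor\,\cite{mv1}.

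The transverse waves on the string are massless Goldstone bosons, and their collisions change the probability of the decay. Monin and Voloshin\,\cite{mv3} extracted the $n$-boson probabilities from the thermal decay rate\,\cite{mv2}, supplemented with a chemical potential. They obtained a generating function, evaluated the two-particle probability $W_2$ for any value of the energy times $R$, and concluded that an odd number of bosons cannot destroy the string. In Ref.~\cite{mv4} this rule is contrasted with the case of a domain wall, where all multiplicities contribute. These results rest on the part of the action quadratic in the transverse displacement.

Other work on string breaking has dealt with rotating strings\,\cite{Gupta,Peeters}, finite thickness\,\cite{Chitose,Domcke}, high temperature\,\cite{Tranchedone} and the world-sheet axion\,\cite{Carragher}. To our knowledge the collision probabilities have not been calculated beyond the quadratic approximation.

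In this paper we find the leading term of the probability $W_{p,q}$ for every number $p$ of left-movers and $q$ of right-movers. The quadratic action turns out to describe only the channels with $p=q$. The other channels start at the order $(\e_1R^2)^{-|p-q|}$, and together they involve all orders of the expansion of the action (\ref{action}). They can nevertheless be obtained from a single classical solution, the bounce on a travelling wave, which is determined by two ordinary differential equations. Our main result is the general formula (\ref{main}).

The simplest new process is a collision of two bosons of energies $\omega_1,\omega_2$ with a boson of energy $\nu$ moving towards them. For $\e_2=0$, equal polarizations and low energies we find
\begin{equation}
W_{2,1}=\frac{4\pi^2}{945}\,\frac{\gamma_0R^{14}}{\e_1}\,\omega_1^3\,\omega_2^3\,\nu^7\,.
\label{intro3}
\end{equation}
Thus the absence of odd multiplicities is a feature of the quadratic approximation. In $d\ge4$ the only selection rule on $p$ and $q$ is that both must be nonzero.

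As in Ref.~\cite{mv3}, we use the effective action (\ref{action}) and keep the contribution of one bounce. Our expansion is defined by the limit
\begin{equation}
\e_1R^2\to\infty\qquad\mbox{at fixed $b$ and fixed }\ \omega\nu R^2\,,
\label{limit}
\end{equation}
where $\omega$ and $\nu$ are the energies of any left-mover and any right-mover. The number of left-movers may be fixed, or it may grow in proportion to $\e_1R^2$, so that they form a classical wave. In the second case the total c.m.\ energy need not obey the condition $E^2\ll\e_1$ imposed in Ref.~\cite{mv3}.

In Section 2 we define the probabilities and reduce their calculation to a classical problem, which is solved in Section 3. Section 4 contains the general formula and a comparison with Ref.~\cite{mv3}, including a correction to the expression for $W_2$ given there. The three-particle probability is calculated in Section 5. In Section 6 we find the low-energy behavior of all channels and show that they do not vanish. Section 7 treats a wave of finite amplitude, and Section 8 summarizes the results.

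\section{Collision probabilities and their semiclassical expansion}

We write vectors as $X=(X^+,X^-,X_\perp)$, with $X^\pm=X^0\pm X^1$ and $X^2=X^+X^--X_\perp^2$. The world sheet of an unbroken string is the sum of two null curves,
\begin{equation}
X=A(u)+B(v)\,,\qquad
A=\Big(u,\ \int_{-\infty}^u z'^{\,2},\ z(u)\Big)\,,\qquad
B=\Big(\int_{-\infty}^v \zeta'^{\,2},\ v,\ \zeta(v)\Big)\,.
\label{general}
\end{equation}
In the remote past the two waves are separated, and the string has the shape $X_\perp=z(X^+)+\zeta(X^-)$. For a wave moving in one direction the canonical momentum is exactly $\e_1\dot X_\perp$. The transverse vectors $z$ and $\zeta$ are therefore free in-fields at any amplitude (compare Ref.~\cite{dfg}):
\begin{equation}
\zeta(v)=\int_0^\infty\frac{d\nu}{\sqrt{4\pi\e_1\nu}}\,\big(c_\nu e^{-i\nu v}+c_\nu^\dagger e^{i\nu v}\big)\,,
\label{modes}
\end{equation}
and similarly for $z(u)$.

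The $S$ matrix between states of the unbroken string is $S=S_0+S_1+\ldots$, where $S_0$ is unitary and $S_1$ contains one bounce. The inclusive probability of destruction is the expectation value of
\begin{equation}
\Gamma=1-S^\dagger S=-S_0^\dagger S_1-S_1^\dagger S_0
\end{equation}
in the initial state. We separate the integral over the position $(u_0,v_0)$ of the bounce,
\begin{equation}
S_0^\dagger S_1=-\frac{\gamma_0}{2}\int\frac{du_0\,dv_0}{2}\ O(u_0,v_0)\,,\qquad O=\ :\exp\V[z,\zeta]:\,,
\label{O}
\end{equation}
where the colons denote normal ordering. The functional $\V$ is the sum of the connected diagrams attached to the bounce, and $\V[0,0]=0$. In a coherent state with real profiles $z$ and $\zeta$, the probability per unit area $du_0dv_0/2$ equals $\gamma_0\,{\rm Re}\,e^{\V}$.

To describe individual bosons, with real unit polarization vectors $e_a$ and $e'_j$, we substitute
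\begin{equation}
z=\sum_{a=1}^p e_a\,\frac{t_a e^{-i\omega_a u}+\bar t_a e^{i\omega_a u}}{\sqrt{2\e_1\omega_a}}\,,\qquad
\zeta=\sum_{j=1}^q e'_j\,\frac{t'_j e^{-i\nu_j v}+\bar t'_j e^{i\nu_j v}}{\sqrt{2\e_1\nu_j}}\,.
\label{waves}
\end{equation}
The products $t_a\bar t_a$ and $t'_j\bar t'_j$ are the numbers of bosons per unit length. We define $W_{p,q}$ as the coefficient of $\prod t_a\bar t_a\prod t'_j\bar t'_j$ in $\gamma_0\,{\rm Re}\,e^\V$. It is the forward matrix element of the $(p+q)$-body term of $\Gamma$, and $W_{1,1}$ is normalized as $W_2$ in Ref.~\cite{mv3}. For a state of several bosons the total probability is the sum of such terms over all subsets of the bosons. An individual term is the excess over the contributions of smaller subsets, and it can have either sign.

Waves moving in one direction do not affect the decay:
\begin{equation}
\V[z,0]=\V[0,\zeta]=0\,.
\label{chiral}
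\end{equation}
Indeed, by boost invariance $\V[z,0]$ is unchanged when $z(u)$ is replaced by $z(u_0+\lambda(u-u_0))$. As $\lambda\to0$, all derivatives of the profile and the total energy of the wave tend to zero, and the bounce lies on a rigidly shifted straight string. This is the argument used for one boson in Ref.~\cite{mv3}, and the statement is analogous to the absence of vacuum polarization in a plane electromagnetic wave\,\cite{Schwinger}. At the tree level we shall also obtain Eq.~(\ref{chiral}) directly.

We can now count the orders. In the limit (\ref{limit}) the action is $\e_1$ times a fixed functional. The tree part of $\V$ is therefore proportional to $\e_1$, and each loop removes one power of $\e_1$. By Eq.~(\ref{chiral}) we have $\V=\V_1+\V_2+\ldots$, where $\V_k$ has degree $k$ in $\zeta$. The $2q$ right-moving legs in $W_{p,q}$ can thus be shared among at most $2q$ factors of $\V$, while the normalization in Eq.~(\ref{waves}) supplies $\e_1^{-p-q}$. The term
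\begin{equation}
\frac{1}{(2q)!}\,\big(\V_1^{\rm tree}\big)^{2q}
\label{leading}
\end{equation}
gives a contribution of order $\gamma_0\,\e_1^{\,q-p}$, and every other term is smaller by at least one power of $\e_1R^2$. Each factor $\V_1$ contains $z$ at least once, so the term (\ref{leading}) contributes for $p\ge q$. We assume $p\ge q$ from now on, since the opposite case follows by reflection.

To find $\V_1^{\rm tree}$ we use the coherent-state method for instanton transitions\,\cite{krt}. The path integral for $S_0^\dagger S_1$ runs forward in time through the bounce and then backward without it. The solution has the form (\ref{general}) before the bounce and after it, with profiles that we label ``early'' and ``late''. These profiles are the values of the in-fields standing to the right and to the left of $O$, respectively. The coherent states fix the annihilation part of the early profiles and the creation part of the late ones. Equivalently,
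\begin{equation}
\begin{array}{l}
\zeta_{\rm early}-\zeta\ \mbox{ is analytic and decreasing in the upper half-plane},\\[2pt]
\zeta_{\rm late}-\zeta\ \ \mbox{ is analytic and decreasing in the lower half-plane},
\end{array}
\label{bc}
\end{equation}
and likewise for $z$. As usual in tunneling, the early and late parts of the time contour are displaced above and below the real axis. The half-planes are accordingly ${\rm Im}\,v\ge T$ and ${\rm Im}\,v\le-T$, with $T$ large enough to accommodate the bounce. We take $z$ and $\zeta$ to be wave packets of bounded spectrum. They are then entire functions, and $T$ can be chosen freely.

The derivatives of the normal symbol of $O$ with respect to $\bar c_\nu$ and $c_\nu$ are the symbols of $[c_\nu,O]$ and $[O,c_\nu^\dagger]$. At the tree level the operators in these commutators take their saddle-point values. Using Eq.~(\ref{modes}) we get
\begin{align}
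\delta\V^{\rm tree}&=\int_0^\infty d\nu\,\Big[\delta\bar c_\nu\cdot(c_\nu^{\rm late}-c_\nu^{\rm early})-\delta c_\nu\cdot(\bar c_\nu^{\rm late}-\bar c_\nu^{\rm early})\Big]\nonumber\\
&=-2i\e_1\int dv\ \delta\zeta'\cdot(\zeta_{\rm late}-\zeta_{\rm early})\,,
\label{variation}
\end{align}
and the same formula holds for a variation of $z$. Hence $\V_1^{\rm tree}$ is determined by the saddle point with arbitrary $z$ and with $\zeta=0$. The use of such solutions as generating functions for amplitudes in an instanton sector is due to Rosly and Selivanov\,\cite{Rosly}.

\section{The bounce on a travelling wave}

Let the world sheet be $A+B$ in phase 1 and $\tilde A+\tilde B$ in phase 2, where all four curves are null. We parametrize each of them by the value of $u$ at the corresponding point of the interface. The world line $Y(u)$ of the interface and its velocity $U=Y'/\sqrt{Y'^{\,2}}$ obey the conditions of continuity and of momentum balance,
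\begin{equation}
Y=A+B=\tilde A+\tilde B\,,\qquad
mU'=\e_1(A'-B')-\e_2(\tilde A'-\tilde B')\,.
\label{junction}
\end{equation}
It is known that these conditions become ordinary differential equations once the incident waves are given\,\cite{Siemens,Sharov}. For a bounce the incident waves are in general unknown, because they include the field of the bounce itself. When $\zeta=0$, however, we can look for a solution in which $A$ is the unperturbed curve of Eq.~(\ref{general}) and $\tilde B$ is a straight line.

Let a scalar $h(u)$ and a transverse vector $\eta(u)$ satisfy
\begin{equation}
h'=1-\frac{b\,h^2\eta^2}{R^2}\,,\qquad
\eta'+(b+1)\,\frac{\eta}{h}=z''\,,\qquad h(u_0)=0\,,\quad\eta(u_0)=0\,.
\label{ode}
\end{equation}
Put $y=z'-\eta$ and $\sigma=h^2\eta^2/R^2$, and define
\begin{equation}
\begin{gathered}
\tilde A'=(1+\sigma)\,(1,\,y^2,\,y)\,,\qquad
\tilde B'=(1+\sigma)\,\big(0,\,R^2/h^2,\,0\big)\,,\\
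B'=\sigma\,(1,\,y^2,\,y)+\big(0,\ R^2/h^2-2\,y\cdot\eta,\ -\eta\big)\,.
\end{gathered}
\label{solution}
\end{equation}
We now verify that this is the required saddle point.

The vectors $\tilde A'$ and $\tilde B'$ are null by inspection, and $B'^{\,2}=\sigma R^2/h^2-\eta^2=0$. The identity $z'^{\,2}-2y\cdot\eta=y^2+\eta^2$ gives $A'+B'=\tilde A'+\tilde B'$. Furthermore,
\begin{equation}
\sqrt{Y'^{\,2}}=(1+\sigma)\,\frac Rh\,,\qquad U=\frac hR\,\big(1,\ y^2+R^2/h^2,\ y\big)\,.
\end{equation}
The momentum balance can be rewritten as
\begin{equation}
RU'=(b+1)A'+(b-1)\tilde B'-b\,Y'\,.
\label{balance}
\end{equation}
Its plus component is $h'=1-b\sigma$, and its transverse component then reduces to $hy'=(b+1)\eta$. These are the two equations (\ref{ode}). Since $Y'$ is a sum of two null vectors in two ways, $2U\cdot A'=2U\cdot\tilde B'=U\cdot Y'$. Both sides of Eq.~(\ref{balance}) are therefore orthogonal to $U$, and the minus component follows from the others.

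Next we show that the system (\ref{ode}), although singular at $u_0$, has a solution analytic at this point. Set $u_0=0$, $h=uH$ and $\eta=uD$. The equations become
\begin{equation}
\begin{aligned}
D(u)&=\int_0^1d\tau\,\tau^{b+1}\,\big[z''+(b+1)(1-1/H)\,D\big](\tau u)\,,\\
H(u)&=1-\frac{b\,u^4}{R^2}\int_0^1d\tau\,\tau^4\,\big[H^2D^2\big](\tau u)\,.
\end{aligned}
\end{equation}
Choose $M$ and $\rho$ so that $|z''|\le M$ in the disk $|u|\le\rho$ and $bM^2\rho^4\le R^2/4$. Consider analytic functions in this disk with $|D|\le M$ and $|H-1|\le1/4$. The right-hand sides then satisfy $|D|\le2M/3$ and $|H-1|\le5/64$. In the norm $\max(\sup|D|/M,\,4\sup|H|)$ their Lipschitz constants are at most $7/9$ and $3/4$. The iterations therefore converge to a unique solution. If $z$ is an entire function of some parameters, such as amplitudes and frequencies, the same $\rho$ can be used on any bounded set of them, and the solution is analytic in these parameters as well.

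The solution behaves as $h=u+O(u^5)$ and $\sigma=O(u^4)$. Thus $\tilde A'$ and the plus and transverse components of $B'$ are regular. The minus components of $B'$ and $\tilde B'$ equal $R^2/u^2$ plus regular terms, with no residue. All four curves are consequently closed when $u$ goes around the circle $|u|=\rho$. Restoring $u_0$, we fix the integration constants by
\begin{equation}
B^+(u_0)=0\,,\quad B_\perp(u_0)=0\,,\quad
B^-=v_0+V(u)\,,\quad V=-\frac{R^2}{u-u_0}+O(u-u_0)\,.
\label{constants}
\end{equation}

The sheet of phase 1 is $A(u)+B(\hat u)$ with $|u-u_0|\ge\rho$, where $\hat u$ is the image of $u$ under inversion in the circle $|u-u_0|=\rho$. The sheet of phase 2 is $\tilde A(u)+(0,\tilde v,0)$ with $|u-u_0|\le\rho$, where $\tilde v$ extends the boundary values of $\tilde B^-$ smoothly to the disk. Changes of $\rho$ or of this extension only deform the integration surface in the complexified world sheet. For $z=0$ and $\rho=R$ one recovers the circular Euclidean bounce.

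It remains to check the boundary conditions. By Eq.~(\ref{constants}), the map $v=B^-(u)$ takes a neighborhood of $u_0$ one-to-one onto a neighborhood of infinity. As functions of $v$, the components $B^+$ and $B_\perp$ are analytic there and vanish at infinity. Comparison with Eq.~(\ref{general}) gives
\begin{equation}
z_{\rm early}=z_{\rm late}=z\,,\qquad
\zeta_{\rm early}=B_\perp\big|_{{\rm Im}\,v\ge T}\,,\qquad
\zeta_{\rm late}=B_\perp\big|_{{\rm Im}\,v\le-T}\,.
\label{profiles}
\end{equation}
The conditions (\ref{bc}) thus hold with $\zeta=0$. The only zero modes of the circular bounce are its two translations\,\cite{mv1}. Hence, order by order in $z$, the saddle point is unique up to the choice of $u_0$ and $v_0$, and it is the one we have constructed. Finally, $z_{\rm early}=z_{\rm late}$ and Eq.~(\ref{variation}) show that $\V^{\rm tree}[z,0]$ is independent of $z$, in agreement with Eq.~(\ref{chiral}).

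\section{Collisions of an arbitrary number of bosons}

With the profiles (\ref{profiles}), the two integrals in Eq.~(\ref{variation}) combine into one over a large counterclockwise contour in the $v$ plane. We integrate by parts and pass to the variable $u$, which reverses the orientation. The result is
\begin{equation}
\V_1^{\rm tree}=-2i\e_1\oint dv\ \zeta'\cdot B_\perp=4\pi\e_1\Res_{u=u_0}\ \zeta\big(v_0+V(u)\big)\cdot B_\perp'(u)\,.
\label{V1}
\end{equation}
This expression is real for real profiles. It involves $z$ only near $u_0$, so the limit of plane waves presents no difficulty. We introduce the Fourier amplitude of the reflected wave,
\begin{equation}
\F(\nu)=\Res_{u=u_0}\ e^{-i\nu V(u)}\,B'_\perp(u)\,.
\label{F}
\end{equation}
The residue is an integral over the circle $|u-u_0|=\rho$. By the result of Section 3 it is an entire function of $\nu$ and of the amplitudes and frequencies of the plane waves in $z$. For real $z$ one has $\F(-\nu)=\F(\nu)^*$.

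Substituting Eqs.~(\ref{waves}) and (\ref{V1}) in the term (\ref{leading}), we obtain for all $p\ge q\ge1$
\begin{equation}
\boxed{\ W_{p,q}=\gamma_0\,\left[\ \prod_{j=1}^q\frac{8\pi^2\e_1}{\nu_j}\,\big|\,e'_j\cdot\F(\nu_j)\big|^2\right]_{t_1\bar t_1\cdots\,t_p\bar t_p}\ }
\label{main}
\end{equation}
Here $\F$ is calculated for the profile $z$ of Eq.~(\ref{waves}), and the subscript means the coefficient of the indicated monomial. The right-hand side is proportional to $\gamma_0\,\e_1^{\,q-p}$, and the corrections to it contain higher powers of $1/(\e_1R^2)$. It does not depend on $u_0$, which we set to zero.

In intermediate formulas we also set $R=1$, and write
\begin{equation}
z=\sum_k a_ku^k\,,\quad \alpha_k=\frac{k\,a_k}{k+b}\,,\qquad
\F(\nu)=\sum_K\frac{(i\nu)^K}{K!}\,f_K\,,\quad f_K=\Res_{u=0}\,(-V)^KB'_\perp\,.
\label{fK}
\end{equation}
Each $f_K$ is an odd polynomial in $a_1,a_2,\ldots$. It has weight $K$ if $a_k$ is assigned weight $k$.

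To first order in $z$, the solution of Eq.~(\ref{ode}) is
\begin{equation}
h=u\,,\qquad\eta_1=\sum_k(k-1)\,\alpha_ku^{k-1}\,,\qquad y_1=(b+1)\sum_k\alpha_ku^{k-1}\,,
\label{linear}
\end{equation}
so that $f_K=-(K-1)\alpha_K$. For $z=e\,e^{-i\omega u}$ this gives $\F=-e\,G(\omega\nu R^2)$, where
\begin{equation}
G(x)=\sum_{k=2}^\infty\frac{x^k}{(k+b)\,k!\,(k-2)!}\,.
\end{equation}
When $p=q$, only this linear term enters Eq.~(\ref{main}), and the probability is a permanent:
\begin{equation}
W_{q,q}=\gamma_0\,\frac{(4\pi^2)^q}{\omega_1\cdots\omega_q\,\nu_1\cdots\nu_q}\ \perm\Big[(e_a\cdot e'_j)\,G(\omega_a\nu_jR^2)\Big]_{a,j=1}^{2q}\,.
\label{perm}
\end{equation}
In this matrix each boson appears twice, with the same polarization and with $\omega_{q+a}=-\omega_a$, $\nu_{q+j}=-\nu_j$. These are all the probabilities that survive at zeroth order in $1/(\e_1R^2)$. At this order the rule of Ref.~\cite{mv3} that $p+q$ be even is thus strengthened to $p=q$.

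For two bosons of equal polarization, with $x=\omega\nu R^2=sR^2/4$, we have
\begin{equation}
W_{1,1}=4\pi^2\gamma_0R^2\ \frac{G(x)^2+G(-x)^2}{x}\,.
\label{W2}
\end{equation}
At low energy this is $\pi^2\gamma_0R^8s^3/[32(b+2)^2]$, as found in Ref.~\cite{mv3}. For $b=1$ it reduces to Bessel functions,
\begin{equation}
W_{1,1}=4\pi^2\gamma_0R^2\left[I_3^2(\sqrt s\,R)+J_3^2(\sqrt s\,R)\right].
\end{equation}
The double series given for $W_2$ in Ref.~\cite{mv3} sums to $8\pi^2\gamma_0R^2G(x)^2/x$, which is twice as large at high energy. That series includes pairs of indices of opposite parity, for which the thermal matrix of the same paper vanishes. Once these terms are removed it contains only odd powers of $s$, as its authors require, and it coincides with Eq.~(\ref{W2}). The thermal calculation thus confirms the linear term of Eq.~(\ref{V1}) at all energies.

\section{Three-particle collisions at arbitrary $\omega\nu R^2$}

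For $W_{2,1}$ we need the cubic term of $\F$. Write $h=u+h_2+\ldots$, $\eta=\eta_1+\eta_3+\ldots$ and $V=-1/u+V_2+\ldots$, where the subscript is the degree in $z$. Equations (\ref{ode}) and (\ref{solution}) give
\begin{equation}
h_2'=-b\,u^2\eta_1^2\,,\qquad
\eta_3'+(b+1)\frac{\eta_3}{u}=(b+1)\frac{h_2\,\eta_1}{u^2}\,,\qquad
V_2'=-\frac{2h_2}{u^3}-2\,y_1\cdot\eta_1\,.
\end{equation}
Let the indices $k,l,r$ run over the positive integers, and put $J=k+l$, $K=J+r$ and $P=(k-1)(l-1)$. Then
\begin{align}
h_2&=-b\sum(\alpha_k\cdot\alpha_l)\,\frac{P\,u^{J+1}}{J+1}\,,\nonumber\\
\eta_3&=-b(b+1)\sum(\alpha_k\cdot\alpha_l)\,\alpha_r\,\frac{P\,(r-1)\,u^{K-1}}{(J+1)(K+b)}\,,\\
V_2&=\sum(\alpha_k\cdot\alpha_l)\left[\frac{2bP}{J+1}-(b+1)(J-2)\right]\frac{u^{J-1}}{J-1}\,.\nonumber
\end{align}
The cubic part of $f_K$ is the coefficient of $u^{K-1}$ in $u^2\eta_1^2\,y_1-\eta_3+KuV_2\,\eta_1$. It equals
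\begin{equation}
f_K^{(3)}=\sum_{k+l+r=K}C(k,l|r)\,(\alpha_k\cdot\alpha_l)\,\alpha_r\,,
\end{equation}
where
\begin{equation}
C(k,l|r)=P\left[b+1+\frac{b(b+1)(r-1)}{(J+1)(K+b)}+\frac{2bK(r-1)}{J^2-1}\right]-(b+1)K(r-1)\,\frac{J-2}{J-1}\,.
\label{C}
\end{equation}

This expression admits a check at $b=1$. No wave is then transmitted through the interface, and the map from the incident to the reflected wave must be canonical. Its cubic term must therefore come from a quartic generating function, which requires $(K+1)C/K$ to be symmetric between the reflected leg, labeled by $r'=-K$, and the incident ones. With $P'=(r-1)(r'-1)$, Eq.~(\ref{C}) becomes
\begin{equation}
\frac{K+1}{2K}\,C=P\,\frac{J+2}{J+1}+P'\,\frac{J-2}{J-1}-\frac{PP'}{J^2-1}\,.
\end{equation}
This is indeed invariant under $r\leftrightarrow r'$, and under $(k,l)\leftrightarrow(r,r')$, which sends $J$ to $-J$.

For a sum of plane waves $z=\sum z_ae^{-i\omega_au}$, with frequencies of either sign and $x_a=\omega_a\nu R^2$, we obtain
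\begin{equation}
\F^{(3)}=\frac1{R^2}\sum_{a,a',a''}(z_a\cdot z_{a'})\,z_{a''}\,G_3(x_a,x_{a'}|x_{a''})\,.
\end{equation}
The function $G_3$ is given by the everywhere convergent series
\begin{equation}
G_3(x_1,x_2|x_3)=\sum_{k,l,r\ge1}\frac{C(k,l|r)}{(k+l+r)!}\ \frac{x_1^k}{(k+b)(k-1)!}\ \frac{x_2^l}{(l+b)(l-1)!}\ \frac{x_3^r}{(r+b)(r-1)!}\,.
\end{equation}
In Eq.~(\ref{main}) with $p=2$ and $q=1$, one of the four left-moving legs enters one factor $\F(\pm\nu)$, and the other three enter $\F(\mp\nu)$. Summing over these assignments, with $c_a=e_a\cdot e'$ and $c_{12}=e_1\cdot e_2$, we find
\begin{align}
W_{2,1}=-\frac{8\pi^2\gamma_0}{\e_1R^2\,\omega_1\omega_2\nu}\sum_{x=\pm x_1}&G(x)\,\Big\{c_1^2\,G_3(x_2,-x_2|x)\nonumber\\
&+c_1c_2c_{12}\big[G_3(x,x_2|{-x_2})+G_3(x,-x_2|x_2)\big]\Big\}+(1\leftrightarrow2)\,.
\label{W3}
\end{align}
This is the three-particle probability for arbitrary $x_1$ and $x_2$.

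At low energy we need the coefficients with $K\le6$. They are $C(1,1|r)=C(k,1|1)=0$ and
\begin{equation}
\begin{gathered}
C(2,2|1)=b+1\,,\qquad C(1,2|2)=-\tfrac52(b+1)\,,\qquad C(2,3|1)=2(b+1)\,,\\
C(1,3|2)=-4(b+1)\,,\qquad C(1,2|3)=-6(b+1)\,,\\
C(2,2|2)=-\kappa\,,\qquad\kappa=\frac{2\,(b^2+8b+9)}{b+6}>0\,.
\end{gathered}
\label{kappa}
\end{equation}
The sum in Eq.~(\ref{W3}) starts with $x_1^4x_2^4$, and
\begin{equation}
W_{2,1}\simeq\frac{\pi^2\gamma_0R^{14}\,\omega_1^3\omega_2^3\nu^7}{90\,\e_1(b+2)^2}
\left[\frac{\kappa\,(c_1^2+c_2^2+4c_1c_2c_{12})}{(b+2)^2}-\frac{6\,(c_1^2+c_2^2-2c_1c_2c_{12})}{b+3}\right].
\label{W3low}
\end{equation}
For $b=1$ we have $\kappa=36/7$, and equal polarizations give Eq.~(\ref{intro3}). If instead one left-mover is polarized orthogonally to the other two bosons, the bracket equals $4/7-3/2<0$. Such a boson reduces the probability that the other two break the string.

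\section{Low-energy behavior at arbitrary multiplicity}

We now show that the coefficient in Eq.~(\ref{main}) is nonzero at higher multiplicities too. The argument uses the exact dependence of $\F$ on the slope $a_1=z'(0)$. The equations (\ref{ode}) contain only $z''$, so adding a slope merely replaces $y$ by $y+a_1$. By Eq.~(\ref{solution}), the reflected wave then undergoes the Lorentz transformation
\begin{equation}
B^+\to B^+\,,\qquad B_\perp\to B_\perp+a_1B^+\,,\qquad V\to V+2\,a_1\cdot B_\perp+a_1^2B^+\,.
\label{slope}
\end{equation}
The slope drops out of the linear term of $\F$, in accordance with Ref.~\cite{mv3}, but it does not drop out of the nonlinear terms. This is consistent with Lorentz invariance, because the transformation that removes the slope also acts on the state of the right-movers.

At zero slope, $B_\perp$ is at least linear and $B^+$ is at least quadratic in the coefficients $a_k$ with $k\ge2$. It follows from Eqs.~(\ref{fK}) and (\ref{slope}) that in every monomial of $f_K$ the number of such coefficients exceeds the number of factors $a_1$ by at least one. The excess is exactly one only for the terms obtained by applying Eq.~(\ref{slope}) to the lowest-order wave, in which $V=-1/u$, $B_\perp$ is linear and $B^+$ is quadratic.

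The product in Eq.~(\ref{main}) has $2q$ factors $\F$ and is taken at degree $2p$ in $z$. It therefore contains at most $p-q$ factors $a_1$, and its weight is at least $4p-(p-q)=3p+q$. The weight is the total power of the $\omega_a$ and also that of the $\nu_j$. It must be even, since the product is even in each $\nu_j$. Including the normalization factors, we find that when all energies are of the same small order $\omega$,
\begin{equation}
W_{p,q}=O(\omega^{5p+q})\ \ \mbox{for even }p+q\,,\qquad
W_{p,q}=O(\omega^{5p+q+2})\ \ \mbox{for odd }p+q\,.
\label{scaling}
\end{equation}
For $p=q$ this is the law $\omega^{3n}$ of Ref.~\cite{mv3}.

To see that these powers are attained, let $N$ be the integer part of $(p-q)/2$. Polarize all the right-movers and $p-N$ left-movers along a vector $e$. Let the remaining $N$ left-movers be much softer than the others and polarized along $e_\perp$, with $e_\perp\cdot e=0$. To lowest order in their energies they enter only through a slope $\theta\,e_\perp$, and we need the terms proportional to $\theta^{2N}$.

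By the bound just found, the part of $z$ directed along $e$ can supply no further factor $a_1$ if $p+q$ is even, and at most one if $p+q$ is odd. The monomials of lowest even weight are thus $\theta^{2N}a_2^{2(p-N)}$ and, in the odd case, also $\theta^{2N}a_1a_3\,a_2^{2(p-N)-2}$.

The second monomial has zero coefficient. It contains the maximal number $p-q$ of slopes, so it comes entirely from the lowest-order wave,
\begin{equation}
B_\perp=-\frac{\alpha_2}{2V^2}+\frac{2\alpha_3}{3V^3}=-\frac{\alpha_2}{2(V+\Delta)^2}+O(\alpha_3^2)\,,\qquad\Delta=\frac{2\alpha_3}{3\alpha_2}\,.
\end{equation}
To first order, $\alpha_3$ only translates this wave in $V$. A translation commutes with the transformation (\ref{slope}) and multiplies $\F(\pm\nu)$ by $e^{\pm i\nu\Delta}$. These factors cancel in Eq.~(\ref{main}).

It is therefore enough to keep $\alpha_2=\alpha\,e$ and $a_1=\theta\,e_\perp$. At $\theta=0$ we parametrize the reflected wave by $w=-1/V$. The definition (\ref{fK}) means that $dB_\perp/dw=\sum f_Kw^{K-1}$, and the null condition gives $dB^+/dw=w^2(dB_\perp/dw)^2$. Using Eq.~(\ref{kappa}) we obtain
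\begin{equation}
e\cdot\frac{dB_\perp}{dw}=-\alpha w-\kappa\alpha^3w^5+O(\alpha^5)\,,\qquad
B^+=\frac{\alpha^2w^5}{5}+\frac{2\kappa\alpha^4w^9}{9}+O(\alpha^6)\,.
\end{equation}
The slope $\theta e_\perp$ leaves $e\cdot B_\perp$ unchanged and replaces $V$ by $-1/w+\theta^2B^+$. Expanding the exponential in Eq.~(\ref{F}) in powers of $\theta^2$, we find
\begin{equation}
e\cdot\F(\nu)=\alpha\nu^2\,\Psi(\nu)\,,\qquad
\Psi=F_2(\xi)+\kappa\,\alpha^2\nu^4\Big[F_6(\xi)+\frac{10}{9}\,\xi\,F_{11}(\xi)\Big]+\ldots\,,
\label{Psi}
\end{equation}
where
\begin{equation}
\xi=\frac{\theta^2\alpha^2\nu^6}{5}\,,\qquad F_k(\xi)=\sum_{l=0}^\infty\frac{\xi^l}{l!\,(5l+k)!}\,.
\label{Fk}
\end{equation}
The omitted terms in $\Psi$ are of order $\alpha^4$ at fixed $\xi$.

It remains to express $\theta$ and $\alpha$ through the amplitudes in Eq.~(\ref{waves}) and to extract the coefficient of $\prod t_a\bar t_a$. In units with $R=1$ the result is
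\begin{align}
W_{p,q}\simeq\gamma_0\,(2N)!\,(2p-2N)!\ &\prod_{e_a=e_\perp}\frac{\omega_a}{2\e_1}\ \prod_{e_a=e}\frac{\omega_a^3}{2\e_1(b+2)^2}\nonumber\\
&\times\left[\ \prod_{j=1}^q8\pi^2\e_1\nu_j^3\,\Psi(\nu_j)^2\right]_{\theta^{2N}\alpha^{2(p-q-N)}}.
\label{allpq}
\end{align}
The required power of $\alpha$ is $2N$ for even $p+q$ and $2N+2$ for odd $p+q$, so the terms displayed in Eq.~(\ref{Psi}) suffice. All their coefficients are strictly positive. Hence the expression (\ref{allpq}) is strictly positive for every $p\ge q\ge1$ and every $b\ge1$, and it has the powers (\ref{scaling}). For $p=2$, $q=1$ it agrees with Eq.~(\ref{W3low}).

The construction uses two transverse directions when $N>0$, and so it covers all channels in $d\ge4$. For $p-q\le1$ it uses only one. Every total multiplicity $n\ge2$ therefore contributes in $d=3$ as well.

\section{Collision of a boson with a wave of finite amplitude}

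Equation (\ref{V1}) was derived without expanding in $z$. Let the left-movers form a coherent wave whose real profile $z(u)$ is held fixed in the limit (\ref{limit}), and let one right-mover of energy $\nu$ and polarization $e'$ pass through it. The wave alone does not change the decay rate. In the part of $e^\V$ quadratic in $\zeta$, the term $(\V_1^{\rm tree})^2/2$ again dominates by one power of $\e_1R^2$. The density of the right-mover integrates to one over $v_0$, and the probability in excess of spontaneous decay is
\begin{equation}
W_{\rm wave}=\frac{4\pi^2\e_1\gamma_0}{\nu}\int du_0\ \big|\,e'\cdot\F(\nu;u_0)\big|^2\,.
\label{Wwave}
\end{equation}
This formula sums the processes with $q=1$ over all $p$. Since $\F$ is an entire function of the amplitude of the wave, the sum in the integrand converges at any amplitude. It is non-negative, although its individual terms need not be. The total c.m.\ energy satisfies $E^2/\e_1=4\nu\int z'^{\,2}du$, and this ratio is not assumed to be small.

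As an example in $d\ge4$, take a long helical wave $z=Z\,(e_1\cos\omega u+e_2\sin\omega u)$ with $e_1\cdot e_2=0$, and let $e'$ lie in the plane of $e_1$ and $e_2$. Consider the limit of small $x=\omega\nu R^2$ and large $Z/R$ at a fixed value of
\begin{equation}
\xi=\frac{(Z/R)^4\,x^6}{5\,(b+2)^2}\,.
\end{equation}
We set $R=1$ and choose the frame in which $\nu=1$. Then $a_k=O(x^{k-3/2})$ and $a_1\cdot a_2=0$. Applying the transformation (\ref{slope}) to the lowest-order wave, we have, uniformly on the contour $|u|=1$,
\begin{equation}
V=-\frac1u+\frac{a_1^2\,\alpha_2^2}{5}\,u^5+O(x)\,,\qquad
B_\perp'=-\alpha_2\,u+a_1\,\alpha_2^2\,u^4+O(x^{3/2})\,.
\end{equation}
The residue (\ref{F}) is $\F=\nu^2\alpha_2F_2(\xi)+i\nu^5\alpha_2^2\,a_1F_5(\xi)$. The vectors $a_1$ and $\alpha_2$ rotate with $u_0$. Averaging over a period, we obtain the probability per unit length of the wave,
\begin{equation}
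\frac{dW_{\rm wave}}{du_0}=\frac{2\pi^2\e_1\gamma_0}{\nu}\,\frac{Z^2x^4}{(b+2)^2}\,\Big[F_2(\xi)^2+5\,\xi\,F_5(\xi)^2\Big]\,.
\label{helix}
\end{equation}

At small $\xi$ this equals $W_{1,1}/2$ times the density $\e_1Z^2\omega/2$ of the left-movers polarized along $e'$, as it should for independent binary collisions at relative velocity two. At large $\xi$, Stirling's formula gives $\ln F_k\simeq6\,(\xi/5^5)^{1/6}$, and the bracket in Eq.~(\ref{helix}) grows as
\begin{equation}
\exp\left[\frac{12}{5}\left(\frac{Z^2}{(b+2)R^2}\right)^{1/3}\omega\nu R^2\right].
\label{growth}
\end{equation}
Multiparticle collisions thus give an exponential enhancement already at $\omega\nu R^2\ll1$, where the binary probability still follows its power law. The exponent is linear in the energy $\nu$ of the boson, whereas that of Eq.~(\ref{W2}) grows as $\sqrt\nu$.

\section{Discussion and summary}

We have constructed the bounce for the full action (\ref{action}) in the presence of a travelling wave, for any ratio of the two tensions and in any dimension. The wave does not change the tunneling exponent, but it is partly reflected by the interface. The Fourier amplitude of the reflected wave determines, through Eq.~(\ref{main}), the leading term of the destruction probability for any numbers of left- and right-moving bosons.

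The channels with $p=q$ are those contained in the generating function of Monin and Voloshin, and they are given in closed form by Eq.~(\ref{perm}). The channels with $p\ne q$, which include all odd multiplicities, appear at the order $(\e_1R^2)^{-|p-q|}$. The first of them is given by Eq.~(\ref{W3}), and Eq.~(\ref{allpq}) shows that in $d\ge4$ none of them vanishes. In $d=3$ the general formula holds as well, but we have shown it to be nonzero only for $|p-q|\le1$.

For a few bosons the new processes are small. The term $W_{2,1}$ has the same order in $1/(\e_1R^2)$ as the first correction to $W_{1,1}$, which we have not calculated, and it is distinguished from that correction by its cubic dependence on the densities. In a classical wave the large number of quanta compensates the suppression. All $p$ then contribute at the same order, and their sum (\ref{Wwave}) can exceed the binary contribution by the exponential factor (\ref{growth}).

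In all these results the limit (\ref{limit}) is taken first. They do not describe collisions in which a single pair of bosons has $s$ of order $\e_1$ or larger, and the enhancement that we find does not remove the exponential suppression contained in $\gamma_0$.

\end{document}
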